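\documentclass[aps,prl,showpacs]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Positive Carrier Injection at Open Boundaries:\\
An Exact Scheme and Its Thermal Locality Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Markovian description of carrier injection into a one-dimensional quantum device is constructed. It is completely positive, and at any bias it drives the scattering states to exactly their Landauer density matrix. It acts inside the device only at a rate $\varepsilon$ that is exponentially small in the distance of the contacts, uniformly in the potential profile. We also show that no positive Markovian scheme with this steady state, single-particle or many-body, can begin to inject before the time $(\hbar/2\pi k_BT)\ln(1/\varepsilon)$, to leading order as $\varepsilon\to0$. In particular, a sharp separation between device and contacts is impossible. The proposed scheme completes the injection within this same time, up to a factor that tends to one exponentially fast with the kinetic energy. The constant $\hbar/2\pi k_BT$ is therefore optimal.
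\end{abstract}

\pacs{72.10.Bg, 85.30.-z, 73.40.-c, 03.65.Yz}

\maketitle

A nanoscale device combines coherent motion in its active region with an irreversible exchange of carriers at its contacts. A kinetic equation for it should keep the density matrix physical, reproduce the correct ballistic steady state, and confine the exchange to the contacts. The inflow boundary conditions of the Wigner formalism~\cite{Frensley} achieve confinement, but Proietti Zaccaria and Rossi~\cite{PZR} found that they can produce negative probabilities. These authors proposed to inject into the scattering states instead, by means of a generalized Wigner function. The resulting equation has a diagonal stationary solution. However, its populations differ from those of the reservoirs, its loss term does not damp coherences, and its positivity was not established. Later studies attributed the failure of the conventional scheme to the spatial separation of device and reservoirs itself~\cite{Taj}.

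The positive models developed since then give up one of the other two requirements. Lindblad relaxation of the scattering states~\cite{Dolcini} has the right steady state, but acts throughout the device. Damped leads~\cite{leads} act outside the device, but recover that state only in a limit. For small spin chains, the conflict has been documented by semidefinite programming~\cite{Tupkary}. At equilibrium, on the other hand, quasi-local Lindblad generators with an exact Gibbs state are now known~\cite{CKG}.

In this Letter we determine how far the three requirements can be met together, at arbitrary bias, and we give an explicit scheme that reaches the limit above the band edge. Our point of reference, as in~\cite{PZR}, is the injection term of Fischetti's master equation~\cite{Fischetti},
\begin{equation}\label{phen}
\frac{df_\alpha}{dt}=\frac{f^b_\alpha-f_\alpha}{\tau_\alpha}\ ,
\end{equation}
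where $f^b_\alpha$ is the reservoir occupation of the scattering state $\alpha$ and $\tau_\alpha$ is its transit time.

Let $\hbar=2m=1$ and $H=-d^2/dz^2+V(z)$ on ${\cal H}=L^2(\mathbb R)$. The real potential $V$ is bounded, equals $V_L$ for $z<0$ and $V_R$ for $z>l$, and is otherwise arbitrary. We denote by $P$ the projector on the device region $(0,l)$. The state $\phi_{jE}$ is incident from lead $j=L,R$ with energy $E>V_j$. For example,
\begin{equation}\label{phi}
\phi_{LE}(z)=(4\pi k)^{-1/2}\left(e^{ikz}+A_Ee^{-ikz}\right)\quad(z\le0),\qquad k=\sqrt{E-V_L}\ ,
\end{equation}
and $\phi_{LE}$ is outgoing or decaying for $z\ge l$. The expansion in these states is a unitary map of ${\cal H}$ onto ${\cal H}_L\oplus{\cal H}_R$ plus finitely many bound states, where ${\cal H}_j=L^2((V_j,\infty),dE)$~\cite{scatt}. Reservoir $j$ has chemical potential $\mu_j$ and inverse temperature $0<\beta_j<\infty$. The stationary solution of (\ref{phen}) is the Landauer density matrix
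\begin{equation}\label{F}
F=n(K),\qquad n(x)=\frac1{1+e^x},\qquad K=\beta_j(E-\mu_j)\ \hbox{ on }{\cal H}_j\ .
\end{equation}
The bound states may be given any fixed occupations.

Consider first a general equation with a bounded source $S$ and a bounded loss operator $G$:
\begin{equation}\label{eom}
\frac{d\rho}{dt}=-i[H,\rho]-G\rho-\rho G^\dagger+S\ .
\end{equation}
With $\Gamma=G+G^\dagger$, we call it \emph{admissible} if
\begin{equation}\label{adm}
0\le S\le\Gamma\ ,\qquad GF+FG^\dagger=S\ .
\end{equation}
The hole matrix $1-\rho$ obeys (\ref{eom}) with the source $\bar S=\Gamma-S$. The first condition therefore preserves $0\le\rho\le1$, and it also gives complete positivity~\cite{note-CP}. The second condition makes $F$ stationary, so that
\begin{equation}\label{sol}
\rho(t)=F+Z(t)\,[\rho(0)-F]\,Z(t)^\dagger,\qquad Z(t)=e^{-(iH+G)t}\ .
\end{equation}
Two quantities characterize such a scheme. The \emph{leakage} $\varepsilon=\|G^\dagger P\|$ measures its direct action on the device: there the contact terms of (\ref{eom}) have norm at most $2\varepsilon$. The \emph{memory} $\|Z(t)^\dagger w\|^2$ of a normalized wave packet $w$ is the difference between its occupations at time $t$ when the system starts full and when it starts empty. It equals one as long as the contacts have supplied nothing to $w$, and zero once injection is complete.

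To cover nonlinear contacts as well, we enlarge this class. Let $\langle\cdots\rangle_F$ be the Gaussian many-electron state with density matrix $F$. We also call admissible any semigroup $Y(t)$ of unital completely positive maps on the fermion field algebra that leaves this state invariant. Define
\begin{equation}
\|A\|_1^2=\langle AA^\dagger\rangle_F\ ,\qquad \|A\|_0^2=\langle A^\dagger A\rangle_F\ ,\qquad \|A\|^2=\|A\|_1^2+\|A\|_0^2\ .
\end{equation}
The last norm defines a Hilbert space, which contains ${\cal H}$ if we identify $u$ with the creation operator $c^\dagger(u)$. Let $U(t)$ be the Heisenberg evolution without contacts. It preserves all three norms and equals $e^{iHt}$ on ${\cal H}$. The Schwarz inequality $Y(A)^\dagger Y(A)\le Y(A^\dagger A)$ and Wick's theorem give, respectively,
\begin{equation}\label{props}
\|Y(t)A\|_{0,1}\le\|A\|_{0,1}\ ,\qquad \langle A,u\rangle_1=\langle A,Fu\rangle\quad(u\in{\cal H})\ .
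\end{equation}
The leakage is now the supremum of $\limsup_{t\to0}\|Y(t)r-U(t)r\|/t$ over normalized orbitals $r=Pr$. Equation~(\ref{eom}) fits this description with $Y=Z^\dagger$ on ${\cal H}$, because (\ref{adm}) implies $ZFZ^\dagger\le F$ and $Z(1-F)Z^\dagger\le1-F$.

Our first result limits all of these schemes, however strong their contacts. With $\varepsilon$ measured in any fixed unit, put
\begin{equation}\label{tj}
t_j(\varepsilon)=\frac{\beta_j}{2\pi}\ln\frac1\varepsilon\ .
\end{equation}
(A) \emph{Fix the device, a wave packet $w\in{\cal H}_j$ and $\delta>0$. As $\varepsilon\to0$, we have $\|Y(t)w-e^{iHt}w\|\to0$ uniformly over $0\le t\le(1-\delta)t_j(\varepsilon)$ and over all admissible schemes with leakage at most $\varepsilon$. If the leakage is zero, then $Y(t)w=e^{iHt}w$ for all $t$.}

Thus the memory stays close to one until $t_j$, and a contact strictly excluded from the device never injects.

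To prove (A), we first show that a contact which hardly affects a device orbital $r$ also hardly affects the filtered orbitals $x_\nu=n(K-\nu)r$, for real $\nu$~\cite{note-modular}. Let $r=Pr$ be normalized and orthogonal to the bound states. For a complex number $c$, set
\begin{equation}
J_c(A)=\|cr-A\|_1^2+e^{-\nu}\|A\|_0^2\ ,\qquad |A|_\nu^2=\|A\|_1^2+e^{-\nu}\|A\|_0^2\ .
\end{equation}
Since $F(r-x_\nu)=e^{-\nu}(1-F)x_\nu$, the second relation in (\ref{props}) removes the linear term in the expansion about $cx_\nu$:
\begin{equation}\label{min}
J_c(cx_\nu+d)=J_c(cx_\nu)+|d|_\nu^2\ .
\end{equation}
Divide $[0,t]$ into $N$ steps of length $\Delta$. Put $M=U(-\Delta)Y(\Delta)$ and $\kappa=\|Mr-r\|\le[\varepsilon+o(1)]\Delta$. Given numbers $c_m$ with $|c_m|\le\bar c$, define $d_0=0$ and
\begin{equation}\label{rec}
d_{m+1}=Y(\Delta)d_m+c_m[Y(\Delta)-U(\Delta)]x_\nu=U(\Delta)\left[M(c_mx_\nu+d_m)-c_mx_\nu\right].
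\end{equation}
The contraction property in (\ref{props}) gives
\begin{equation}
J_c(MA)\le(\|cr-A\|_1+|c|\kappa)^2+e^{-\nu}\|A\|_0^2\ .
\end{equation}
Take $c=c_m$ and $A=c_mx_\nu+d_m$, for which $\|cr-A\|_1\le\bar c+|d_m|_\nu$. By (\ref{min}),
\begin{equation}
|d_{m+1}|_\nu^2\le|d_m|_\nu^2+(2\kappa+\kappa^2)\bar c^{\,2}+2\kappa\bar c\,|d_m|_\nu\ .
\end{equation}
Summing over $m$ and solving the quadratic inequality for the maximum gives $\max_m|d_m|_\nu\le\bar c\,[\sqrt{N(2\kappa+\kappa^2)}+2N\kappa]$. Hence, as $N\to\infty$,
\begin{equation}\label{dN}
\|d_N\|\le(1+e^{\nu/2})\,\bar c\left[\sqrt{2\varepsilon t}+2\varepsilon t+o(1)\right],
\end{equation}
where the $o(1)$ term does not depend on $\nu$ or on the $c_m$.

Next we build a moving wave packet out of the $x_\nu$. Let $B(\zeta)$ be entire and $O(e^{-|{\rm Re}\,\zeta|})$ in the strip $|{\rm Im}\,\zeta|\le\pi$. Integrating $B(\zeta)/(1-e^{K-\zeta})$ around this strip yields
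\begin{equation}\label{Cauchy}
B(K)r=\frac1{2\pi i}\int d\nu\,[B(\nu-i\pi)-B(\nu+i\pi)]\,x_\nu\ .
\end{equation}
The operator $\tilde H=\mu_j+K/\beta_j$ commutes with $H$ and equals $H$ on ${\cal H}_j$. For finitely many pairs $(B_i,r_i)$, consider the trajectory $\tilde w(t)=e^{i\tilde Ht}\sum_iB_i(K)r_i$, and write
\begin{equation}
Y(t)\tilde w(0)-\tilde w(t)=\sum_{m=0}^{N-1}Y(\Delta)^{N-1-m}\left\{[Y(\Delta)-U(\Delta)]+[e^{iH\Delta}-e^{i\tilde H\Delta}]\right\}\tilde w(m\Delta)\ .
\end{equation}
The second square bracket contributes at most $t\|(H-\tilde H)\tilde w(0)\|$. In the first we insert (\ref{Cauchy}), applied to $e^{i\zeta m\Delta/\beta_j}B_i(\zeta)$. For each $i$ and $\nu$ the sum over $m$ is then the vector $d_N$ of (\ref{rec}). On the edges of the strip the exponential has modulus at most $e^{\pi t/\beta_j}$. Therefore (\ref{dN}) gives~\cite{note-Gibbs}
\begin{equation}\label{key}
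\|Y(t)\tilde w(0)-\tilde w(t)\|\le t\|(H-\tilde H)\tilde w(0)\|+\left(\sqrt{2\varepsilon t}+2\varepsilon t\right)e^{\pi t/\beta_j}\sum_{i,\pm}\int\frac{d\nu}{2\pi}(1+e^{\nu/2})|B_i(\nu\pm i\pi)|\ .
\end{equation}

It remains to bring $\tilde w(0)$ close to $w$. A value $K_0$ of $K$ corresponds to at most two scattering states, one for each lead. We exclude the finitely many $K_0$ for which one of the energies $\mu_{L,R}+K_0/\beta_{L,R}$ equals $V_L$ or $V_R$. These scattering states and the bound states are linearly independent as functions on $(0,l)$. Indeed, solutions with different energies are always independent, and at equal energy only $\phi_{LE}$ contains a wave incident from the left.

We can thus choose one orbital $r_i\in C_c^\infty(0,l)$ per open channel, orthogonal to the bound states, whose overlaps with the scattering states form an invertible matrix at $K_0$. This matrix is smooth and invertible nearby. Inverting it, any $w\in{\cal H}_j$ with a smooth amplitude supported near $K_0$ takes the form
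\begin{equation}
w=\sum_ib_i(K)r_i\ ,\qquad b_i(x)=\int d\omega\,\hat b_i(\omega)e^{i\omega x}\in C_c^\infty(\mathbb R)\ .
\end{equation}
Such packets span a dense subspace of ${\cal H}_j$ and $Y(t)$ is a contraction, so it suffices to treat them. For $\Omega\ge1$ take
\begin{equation}
B_i(\zeta)=\int d\omega\,\hat b_i(\omega)\,e^{i\omega\zeta-(\omega/\Omega)^4}\ .
\end{equation}
On the real axis $|B_i-b_i|\le C\Omega^{-4}$. Since $(H-\tilde H)w=0$ and the $r_i$ lie in the domain of $H$, both $\|\tilde w(0)-w\|$ and $\|(H-\tilde H)\tilde w(0)\|$ are $O(\Omega^{-4})$. Shifting the integration to ${\rm Im}\,\omega=\pm1$, and using ${\rm Re}\,(x\pm i)^4\ge x^4/2-17$, gives $|B_i(\zeta)|\le C\exp(C\Omega^{4/3}-|{\rm Re}\,\zeta|)$ in the strip. Equation~(\ref{key}) becomes
\begin{equation}\label{lower}
\|Y(t)w-e^{iHt}w\|\le C(1+t)\Omega^{-4}+C\left(\sqrt{\varepsilon t}+\varepsilon t\right)\exp\left(\frac{\pi t}{\beta_j}+C\Omega^{4/3}\right),
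\end{equation}
with $C$ independent of the scheme. For $t\le(1-\delta)t_j$ choose $\Omega^2=\ln(1/\varepsilon)$. The first term is then $O(1/\ln(1/\varepsilon))$ and the second is at most $\varepsilon^{\delta/2-o(1)}$. For $\varepsilon=0$, let $\Omega\to\infty$. This proves (A).

A contact must therefore have a tail inside the device, and we now construct one whose tail is as short as (A) permits. The idea is to \emph{resolve the relaxation term (\ref{phen}) into wave packets labelled by their time of flight to the device, and to keep only the upstream ones}. We treat each ${\cal H}_j$ separately, drop the index $j$, and write $V$ for $V_j$. The full $G$ and $S$ are direct sums over the two leads and vanish on bound states. Introduce the amplitudes
\begin{equation}\label{packet}
p_\theta(E)=a(E)\,y(E)^{is}\,e^{iE\theta},\qquad y=e^{\beta(E-V)/2}-1\ ,\qquad
a=\sqrt{\frac v{2\pi l}}\;\frac{e^{K/4}}{(e^{K/2}+i)(e^{\beta(E-E_c)/2}+i)}\ .
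\end{equation}
Here $v=2k$ is the velocity in the lead, and $E_c$ is an arbitrary high-energy cutoff. The parameter $s$ fixes the position of the boundary. With $\xi=\ln y$, the phase of $p_\theta$ corresponds to a flight time $\theta+s\xi'(E)$, where
\begin{equation}\label{xi}
\xi'(E)=\frac{\beta/2}{1-e^{-\beta(E-V)/2}}\ .
\end{equation}
The proposed source and loss operators are~\cite{note-CKG}
\begin{equation}\label{scheme}
S=\int_0^\infty\! d\theta\,\big|e^{-K/4}p_\theta\big\rangle\big\langle e^{-K/4}p_\theta\big|\ ,\qquad
G=\int_{-\infty}^\infty\! d\theta\,\sigma(\theta)\,\big|p_\theta\big\rangle\big\langle2\cosh(K/2)\,p_\theta\big|\ ,\qquad
\sigma(\theta)=\frac1\pi\arctan e^{2\pi\theta/\beta}\ .
\end{equation}
Both are bounded, by Plancherel's theorem, because $a\cosh(K/2)$ is bounded.

If the boundary is removed, so that $S$ is integrated over all $\theta$ and $\sigma$ is replaced by $\sigma(\infty)=1/2$, these operators become diagonal: $G=1/(2\tau)$ and $S=f^b/\tau$, with
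\begin{equation}
\frac1\tau=4\pi|a|^2\cosh\frac K2=\frac vl\;n\big(\beta(E-E_c)\big)\ .
\end{equation}
This is exactly the model (\ref{phen}), with the transit time $l/v$ below the cutoff. With the boundary in place, we have our second result.

(B) \emph{For every potential profile and every bias, the scheme (\ref{scheme}) has the following properties.}

(i) \emph{It is admissible.}

(ii) \emph{For $s\ge1$ its leakage is at most $Cs^{3/2}e^{-\pi s}$, where $C$ depends only on $l$, $E_c$ and the lead parameters $V_j,\mu_j,\beta_j$.}

(iii) \emph{For each $s$ and each $w\in{\cal H}_L\oplus{\cal H}_R$, $\|Z(t)^\dagger w\|\to0$ as $t\to\infty$. Hence $\langle w|\rho(t)|w\rangle\to\langle w|F|w\rangle$, uniformly in the initial condition.}

(iv) \emph{Let $\delta>0$, and let $w\in{\cal H}_j$ contain only energies $E\ge E_0>V_j$. Then $\|Z(t)^\dagger w\|\to0$ as $s\to\infty$, uniformly for $t\ge(1+\delta)s\xi'(E_0)$.}

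For (i), let $\gamma(E,E')$ be the kernel of $\int_0^\infty d\theta\,|p_\theta\rangle\langle p_\theta|$, and let $K'=K(E')$. The function $\sigma$ is the unit step convolved with $1/[\beta\cosh(2\pi\theta/\beta)]$, whose Fourier transform is $1/[2\cosh(\beta\omega/4)]$. Thus
\begin{equation}
G(E,E')=\gamma(E,E')\,\frac{\cosh(K'/2)}{\cosh[(K-K')/4]}\ .
\end{equation}
Using $2n(K)\cosh(K/2)=e^{-K/2}$, we find
\begin{equation}
(GF+FG^\dagger)(E,E')=\gamma\,e^{-(K+K')/4}\ ,\qquad \Gamma(E,E')=2\gamma\cosh\frac{K+K'}4\ .
\end{equation}
The first kernel is that of $S$. The second shows that $\bar S=\int_0^\infty d\theta\,|e^{K/4}p_\theta\rangle\langle e^{K/4}p_\theta|\ge0$. Both conditions (\ref{adm}) hold.

For (ii) it suffices, by symmetry, to consider the left contact. The Schwarz inequality and Plancherel's theorem give
\begin{equation}\label{leak1}
\|PG\|^2\le C\int d\theta\,\sigma(\theta)^2\|Pp_\theta\|^2,\qquad Pp_\theta=\int_V^\infty dE\,a\,y^{is}e^{iE\theta}P\phi_{LE}\ .
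\end{equation}
The function $P\phi_{LE}$ is analytic for ${\rm Im}\,E>0$ and continuous up to the real half-line $E>V$~\cite{note-analytic}. It also obeys a bound that does not involve the potential profile. Indeed, $\chi=\sqrt{4\pi k}\,\phi_{LE}$ satisfies $\chi'(0)+ik\chi(0)=2ik$ by (\ref{phi}). An integration by parts then gives
\begin{equation}
{\rm Im}\,E\int_0^\infty|\chi|^2dz={\rm Im}\,[\chi^*(0)\chi'(0)]\le2|k||\chi(0)|-{\rm Re}\,k\,|\chi(0)|^2\le\frac{|k|^2}{{\rm Re}\,k}\ .
\end{equation}
Since ${\rm Im}\,E\le2|k|\,{\rm Re}\,k$, it follows that
\begin{equation}\label{flux}
\|P\phi_{LE}\|^2\le\frac{|k|}{4\pi\,{\rm Re}\,k\;{\rm Im}\,E}\le\frac{|k|^2}{2\pi({\rm Im}\,E)^2}\ .
\end{equation}

The variable $y$ maps the strip $0<{\rm Im}\,E<2\pi/\beta$ onto the upper half-plane. In that half-plane $|\zeta+i|^2\ge1+|\zeta|^2$. Hence $a$ is analytic in the strip, with $|a|^2\le C|k|\min(|1+y|,|1+y|^{-1})$. We rotate the path in (\ref{leak1}) to the ray $y=xe^{i(\pi-\eta)}$, with $x>0$ and $0<\eta\le1$. The arcs at $x\to0$ and $x\to\infty$ do not contribute, by the first bound in (\ref{flux}). On the ray,
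\begin{equation}
|y^{is}|=e^{-(\pi-\eta)s}\ ,\qquad \frac{x\sin\eta}{1+x}\le\frac\beta2\,{\rm Im}\,E=\arg(1+y)\le\pi-\eta\ .
\end{equation}
Since $\sigma\le\min(1,e^{2\pi\theta/\beta})$, we obtain $\int d\theta\,\sigma^2e^{-2\theta\,{\rm Im}E}\le C(1+1/x)/\eta$. Minkowski's inequality and the second bound in (\ref{flux}) now give
\begin{equation}
\|PG\|\le C\eta^{-3/2}e^{-(\pi-\eta)s}\int_0^\infty dx\left(1+\frac1x\right)^{3/2}|\ln(1+y)|^{3/4}\min\left(|1+y|^{-1/2},|1+y|^{-3/2}\right).
\end{equation}
Uniformly in $\eta$, the integrand is $O(x^{-3/4})$ near zero, $O(|1-x|^{-3/4})$ near one, and $O(x^{-5/4})$ at infinity. The choice $\eta=1/s$ proves (ii).

In proving (iii) and (iv), we use that $s$ enters only through conjugation by the unitary $e^{is\xi}$, which commutes with $H$. In these two proofs $G$, $\Gamma$ and $Z$ therefore refer to $s=0$. We extend all amplitudes by zero to $E<V$, and denote by $\Pi$ the projector of $L^2(\mathbb R,dE)$ on superpositions of $e^{iE\theta}$ with $\theta>0$. Thus $\Pi$ selects the upstream part of a packet and $1-\Pi$ its downstream part, in the manner of Enss~\cite{RS}.

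With $b=e^{K/4}a$, we have $\Gamma\ge\bar S=2\pi\,b\,\Pi\,b^*$. If $\Gamma u=0$, then $b^*u$ is a Hardy function vanishing on a half-line, so $u=0$. Hence $\Gamma$ is injective. Now let $u(t)=Z(t)^\dagger w$, for which
\begin{equation}\label{balance}
\frac d{dt}\|u\|^2=-\|\Gamma^{1/2}u\|^2\ .
\end{equation}
The right-hand side is integrable and uniformly continuous, so it tends to zero. Consequently $\Pi b^*u(t)\to0$. Moreover $u(t)\to0$ weakly, because $\Gamma^{1/2}$ has dense range.

Take $g\in C_c^\infty(V,\infty)$. The commutator $[\Pi,g/b^*]$ has a square-integrable kernel and is compact. Thus $\Pi gu=(g/b^*)\Pi b^*u+[\Pi,g/b^*]b^*u\to0$. For the downstream part, Duhamel's formula reads
\begin{equation}
(1-\Pi)g\,u(t)=(1-\Pi)e^{iEt}gw-\int_0^tdt'\,(1-\Pi)e^{iEt'}gG^\dagger u(t-t')\ .
\end{equation}
The first term tends to zero. By (\ref{scheme}), $(1-\Pi)e^{iEt'}gG^\dagger$ is an integral over $\theta$ of rank-one operators. Their norms are at most $C\sigma(\theta)\|(1-\Pi)e^{iE(t'+\theta)}ga\cosh(K/2)\|$. The last norm decays faster than any power as $t'+\theta\to\infty$, while $\sigma$ decays exponentially as $\theta\to-\infty$. The operator is therefore compact, and its norm is integrable in $t'$. By dominated convergence the second term also tends to zero. We conclude that $g(H)u(t)\to0$. By uniform approximation, this holds for every continuous $g$ that vanishes at $V$ and at infinity.

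We must still exclude an escape of weight to these two end points. Write $Z(t)^\dagger=e^{i\Lambda t}$ with $\Lambda=H+iG^\dagger$, and put $\psi(E)=(E-V)/(E+i)^2$. The operator $G^\dagger$ is a bounded operator times $a^*(H)$. By the resolvent identity, $\psi(\Lambda)$ is then a finite sum of bounded operators times functions $g(H)$ of the kind just treated. Hence $Z(t)^\dagger\psi(\Lambda)w=\psi(\Lambda)u(t)\to0$. A vector $u$ orthogonal to the range of $\psi(\Lambda)$ satisfies $\Lambda^\dagger u=Vu$, so that $\langle u|\Gamma|u\rangle=0$ and $u=0$. The range is therefore dense, and (iii) follows.

For (iv) we may assume, by density, that $w$ is smooth and supported in a compact interval $I\subset[E_0,\infty)$. We have to estimate $Z(t)^\dagger w_s$, where $w_s=e^{-is\xi}w$. For $t,s\ge0$,
\begin{equation}
\|G^\dagger e^{-iHt}w_s\|^2\le C\int d\theta\,\sigma(\theta)^2\left|\int_IdE\,a^*w\,e^{-i[E(\theta+t)+s\xi]}\right|^2 .
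\end{equation}
Put $X=t+s\beta/2$. For $\theta\ge-X/2$ the derivative of the phase is at least $(|\theta|+X)/3$ and its higher derivatives are $O(s)$, so we may integrate by parts repeatedly. For $\theta<-X/2$ the weight $\sigma$ is exponentially small. The whole expression thus decays faster than any power of $X$. By Cook's argument~\cite{RS}, the strong limit $W=\lim_{t\to\infty}Z(t)^\dagger e^{-iHt}$ exists, and $\|Ww_s-w_s\|\to0$ as $s\to\infty$. The operator $W$ is a contraction and satisfies $Z(t)^\dagger W=We^{iHt}$. By (iii) and (\ref{balance}),
\begin{equation}\label{tail}
\|We^{iHt}u\|^2=\int_t^\infty dt'\,\|\Gamma^{1/2}We^{iHt'}u\|^2\qquad\hbox{for all real }t\ .
\end{equation}

The map from $u$ to the function $t'\mapsto\Gamma^{1/2}We^{iHt'}u$ is therefore bounded into $L^2(\mathbb R;{\cal H})$. It turns $e^{iHt}$ into translation, and hence turns every bounded function of $H$ into the corresponding Fourier multiplier. The image of $w_s$ is then $\int_IdE\,q(E)e^{i(Et'-s\xi)}$, with a square-integrable vector $q$ that does not depend on $s$. Since $\xi'$ is decreasing, the derivative of this phase is at least $\delta t'/(1+\delta)$ whenever $t'\ge(1+\delta)s\xi'(E_0)$. If $q$ is smooth and vanishes at the ends of $I$, one integration by parts bounds the integral by $C/t'$, and (\ref{tail}) is $O(1/t)$. For general $q$, approximation in $L^2$ shows that (\ref{tail}) still tends to zero. This proves (iv).

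We can now compare the two results. By (ii), a prescribed leakage $\varepsilon$ is reached with $s=[1+o(1)]\pi^{-1}\ln(1/\varepsilon)$. Let $t_{\rm opt}$ be the infimum, over admissible equations (\ref{eom}) with leakage at most $\varepsilon$, of the time needed to reduce the memory of $w\in{\cal H}_j$ to a fixed value between zero and one. If $w$ contains only energies above $E_0>V_j$, then (A), (iv) and (\ref{xi}) give, in ordinary units,
\begin{equation}\label{final}
1-o(1)\ \le\ \frac{2\pi k_BT_j}{\hbar}\,\frac{t_{\rm opt}}{\ln(1/\varepsilon)}\ \le\ \frac{1+o(1)}{1-e^{-(E_0-V_j)/2k_BT_j}}\ .
\end{equation}
As $E_0$ is arbitrary, the constant in (\ref{tj}) cannot be increased~\cite{note-Planck}. At the Fermi level of a degenerate contact the two sides agree up to an exponentially small correction. Within a few $k_BT$ of the band edge, (\ref{final}) fixes the logarithmic law but leaves its coefficient open.

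As an illustration, take the single barrier studied in~\cite{PZR}. The stationary charge density of our scheme is
\begin{equation}
\sum_j\int_{V_j}^\infty dE\;n\big(\beta_j(E-\mu_j)\big)\,|\phi_{jE}(z)|^2\ ,
\end{equation}
for every position of the boundaries. It coincides with that of model (\ref{phen}), so the deviations near the boundaries reported in~\cite{PZR} are absent. The bound (ii) is unchanged if the barrier is replaced by an arbitrarily sharp resonant structure. For carriers well above the band edge, with $v=3\times10^5$\,m/s at $77$\,K, the time (\ref{tj}) corresponds asymptotically to about $11$\,nm of lead for each decade of $\varepsilon$.

The scheme is posed on the device together with its leads, into which the outgoing carriers escape. It is an exact construction rather than a weak-coupling limit of a particular reservoir Hamiltonian. The bound (A) concerns schemes for which $F$ is exactly stationary, leads included, and does not apply to those that only approximate it.

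In conclusion, the phenomenological injection model can be given real spatial boundaries while keeping complete positivity and the exact Landauer steady state, for any potential profile and any bias. These boundaries cannot be sharp. Their residual action on the device can decay with the flight time at the rate $2\pi k_BT/\hbar$ and no faster, and the scheme (\ref{scheme}) approaches this rate away from the band edge.

\begin{thebibliography}{99}
\bibitem{note-Gibbs}
This estimate also holds for a Gibbs state of any finite interacting system with Hamiltonian $\hat H$. There $\langle A,A'\rangle_1=\langle A,n(K)A'\rangle$ and $U(t)=e^{iKt/\beta}$, with $K=\beta[\hat H,\,\cdot\,]$, as one checks on the operators $|E_m\rangle\langle E_{m'}|$. The same proof gives (\ref{key}), without its first term, for any normalized operators $r_i$ on which the contact acts at a rate at most $\varepsilon$.
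\bibitem{note-CKG}
The factors $e^{\mp K/4}$, and the use of an anti-Hermitian part of $G$ to make a thermal state exactly stationary, are adapted from the Gibbs samplers of Ref.~\cite{CKG}. Here they are applied separately to each family of incoming states. The phase $y^{is}$ provides the exponential confinement in spite of the band edge.
\bibitem{note-analytic}
Let $\varphi$ be the solution equal to $e^{i\sqrt{E-V_R}\,z}$ for $z\ge l$. Then $\sqrt{4\pi k}\,\phi_{LE}=2ik\varphi/[\varphi'(0)+ik\varphi(0)]$. A zero of the denominator with ${\rm Im}\,E>0$ would be a nonreal eigenvalue of $H$. For real $E>V_L$ it would give a negative flux at $z=0$, whereas the flux at $z=l$ is nonnegative.
\end{thebibliography}

\end{document}
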